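\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\E}{\mathcal{E}(G/N)}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\nk}{\mathfrak{n}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ind}{Ind}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}

\begin{document}

\title[Self-intertwiners of parabolic induction modules]{A short proof of the irreducibility theorem for parabolic induction modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

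\begin{abstract}
Parabolic induction from $P=LN$ to a semisimple Lie group $G$ is implemented by a Hilbert $C^*(L)$-module $\E$. We give a short proof of Clare's theorem that the adjointable operators on $\E$ commuting with $C^*(G)$ are the central multipliers of $C^*(L)$. The proof applies to every parabolic subgroup, in any real rank, and uses neither distributions nor the Bruhat decomposition. After tensoring with the adjoint representation, the main step is a comparison of eigenvalues in a block triangular matrix.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and outline}
In \cite{Clare}, P.~Clare adapted the induction modules of M.~A.~Rieffel \cite{Rieffel} to a parabolic subgroup $P=LN$ of a semisimple Lie group $G$. He obtained a Hilbert module $\E$ over $C^*(L)$, acted on by $C^*(G)$, whose specialisations are the parabolically induced representations. His irreducibility theorem \cite[Theorem 4]{Clare} identifies the commutant of $C^*(G)$ on this module with the centre of the multiplier algebra of $C^*(L)$. The argument given there concerns groups of real rank one and analyses a vector-valued distribution kernel on the open Bruhat cell. One of its steps needs further justification, as explained in Remark \ref{gap}.

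The theorem is a global form of the generic irreducibility of induced representations. That subject goes back to F.~Bruhat \cite{Bruhat} and Harish-Chandra, whose results are proved in \cite{KV} by means of transverse symbols of invariant distributions. Reducibility of the generalised principal series is studied in \cite{SV}, and tempered representation theory is used in \cite{CCH} to determine the structure of the reduced version of $\E$. A module over the full algebra $C^*(L)$ involves all irreducible unitary representations of $L$. For linear groups, generic irreducibility with an arbitrary irreducible inducing representation is derived by D.~Renard \cite{Renard} from Kazhdan--Lusztig--Vogan theory. He also reports an argument sketched by D.~Vogan, based on Lie algebra cohomology.

We prove Clare's theorem for all $G$ and $P$ without using any of these irreducibility results. Along a line of inducing parameters $t$, the mixed term of the Casimir operator on $\g_\C\otimes\pi_t$ has the form $C_0+it\Phi$, where $\Phi$ is a multiplication operator and $C_0$ is triangular with respect to the eigenspaces of $\Phi$. For generic $t$, this forces every self-intertwiner of $\pi_t$ to commute with $\Phi$. The entries of $\Phi$ generate $C(G/P)$, so the intertwiner acts pointwise and Schur's lemma applies.

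Several ingredients are borrowed. Using the centre of the enveloping algebra to separate the layers of a tensor product with a finite-dimensional representation is familiar from Kostant \cite{Kostant}, Zuckerman \cite{Zuckerman} and Beilinson--Bernstein \cite{BB}. The affine formula \eqref{affine} is classical, and is also exploited in the spectrum generating method of \cite{BOO}. Lemma \ref{mackey} is a case of Mackey's imprimitivity theory \cite{Mackey}, and Proposition \ref{special} is \cite[Corollary 1]{Clare}; both are reproved here. The step we have not seen elsewhere is the use of the Casimir operator to make intertwiners commute with $C(G/P)$.

Section \ref{module} recalls the module and its specialisations. Section \ref{irred} proves generic irreducibility and deduces the theorem, which is stated as Theorem \ref{main}.

\subsection{General notations and preliminaries}\label{prelim}
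We use standard structure theory and integration formulas \cite[Ch.~VII, VIII]{Knapp}, and the basic language of Hilbert modules \cite{Lance}. Inner products are linear in the second variable.

Throughout, $G$ is a connected semisimple Lie group with finite centre, $\theta$ is a Cartan involution with maximal compact subgroup $K$, and $B$ is the Killing form of $\g$. Let $P=MAN$ be any parabolic subgroup, with $\theta$-stable Levi component $L=MA$. Then $G=KP$ and $G/P=K/K_L$, where $K_L=K\cap P=K\cap L$.

We shall use Harish-Chandra's admissibility theorem (\cite{HC}; see \cite[\S3.4]{Wallach} for reductive groups): \emph{in an irreducible unitary representation of $L$, each irreducible representation of $K_L$ has finite multiplicity.} It is not needed when $P$ is minimal, and in particular in the rank one setting of \cite{Clare}. In that case $M$ is compact, so the irreducible unitary representations of $L$ are finite-dimensional.

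\section{\texorpdfstring{The Hilbert module $\E$}{The Hilbert module E(G/N)}}\label{module}

\subsection{Setting and notations}
Put $\delta(l)=|\det(\Ad(l)|_\nk)|$ for $l\in L$. The group $L$ is unimodular, and the invariant measure on $G/N$ is given by
\[\int_{G/N}f(x)\,dx=\int_K\int_L f(kl)\,\delta(l)\,dl\,dk.\]

\begin{definition}[\cite{Clare}]
The Hilbert $C^*(L)$-module $\E$ is the completion of $C_c(G/N)$, with action of $b\in C_c(L)$ and inner product
\begin{align*}
(f.b)(x)&=\int_L\delta(l)^{-1/2}f(xl^{-1})b(l)\,dl,\\
\scal{f}{h}(l)&=\delta(l)^{1/2}\int_{G/N}\overline{f(x)}h(xl)\,dx.
\end{align*}
The algebra $C^*(G)$ acts through the integrated form of left translation.
\end{definition}

\subsection{Specialisation}
Let $(\tau,W)$ be an irreducible unitary representation of $L$. The unitary representation $\pi=\Ind_P^G\tau$ acts by left translation on the space $\Hs$ of measurable functions $F:G\to W$ which satisfy
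\begin{equation}\label{equiv}
F(gln)=\delta(l)^{-1/2}\tau(l)^{-1}F(g)\qquad(l\in L,\ n\in N)
\end{equation}
and have finite norm in $L^2(K,W)$.

\begin{proposition}\label{special}
For $f\in C_c(G/N)$ and $g\in G$, let $f_g(l)=\delta(l)^{1/2}f(gl)$. The formula $q(f\otimes w)(g)=\tau(f_g)w$ defines a $G$-equivariant unitary
\[q:\E\otimes_\tau W\longrightarrow\Hs.\]
\end{proposition}

\begin{proof}
A change of variable shows that $q(f\otimes w)$ satisfies \eqref{equiv}, and $q$ clearly commutes with left translations. The integration formula gives $\scal{f}{h}=\int_K f_k^**h_k\,dk$, so $q$ is isometric. It also gives
\[\scal{q(f\otimes w)}{F}=\int_{G/N}\overline{f(x)}\,\scal{w}{F(x)}\,dx\qquad(F\in\Hs).\]
Hence a function orthogonal to the range of $q$ vanishes almost everywhere.
\end{proof}

\begin{notation}
Let $\D\subset\Hs$ be the G\aa rding space, spanned by the vectors $\pi(\psi)F$ with $\psi\in C_c^\infty(G)$ and $F\in\Hs$.
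\end{notation}

The elements of $\D$ are smooth vectors, and smooth functions on $G$. This space is dense, and it is stable under $G$, under bounded self-intertwiners of $\pi$ and under the $K$-isotypic projections. Since $\pi|_K=\Ind_{K_L}^K\tau$, admissibility and Frobenius reciprocity show that the $K$-isotypic components of $\Hs$ are finite-dimensional. They are therefore contained in $\D$.

\subsection{A line of parameters}
Fix $Z\in\mathfrak{a}$ on which all the roots of $\mathfrak a$ in $\nk$ are positive. The eigenvalues of $\ad Z$ are positive on $\nk$, zero on $\mathfrak l$ and negative on $\theta\nk$. An element of $K$ fixing $Z$ thus normalises the Lie algebra of $P$, so the stabiliser of $Z$ in $K$ is $K_L$. Consequently the real functions
\[\varphi_X(k)=B(\Ad(k)Z,X)\qquad(X\in\g)\]
are defined on $G/P=K/K_L$ and separate its points.

Define a smooth function on $G$ by $\beta(kman)=B(Z,\log a)$. For $t\in\R$, let $\tau_t(l)=e^{it\beta(l)}\tau(l)$ and $\pi_t=\Ind_P^G\tau_t$. We identify $\Hs$ with the space of $\pi_t$ by $F\mapsto e^{-it\beta}F$. This does not change restrictions to $K$, so $\pi_t|_K$ is independent of $t$.

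The differential of $\beta$ at the identity $e$ is $B(Z,\cdot)$, since both forms vanish on $\mathfrak k+\mathfrak m+\nk$ and they agree on $\mathfrak a$. Differentiating $e^{-it\beta}F$ along the curve $\exp(-sX)k=k\exp(-s\Ad(k)^{-1}X)$, we obtain, on $K$-finite vectors,
\begin{equation}\label{affine}
\pi_t(X)=\pi_0(X)+it\,\varphi_X.
\end{equation}

\begin{lemma}\label{cont}
Let $q_t:\E\otimes_{\tau_t}W\to\Hs$ be the unitary given by Proposition \ref{special} for $\tau_t$. If $T$ is an adjointable operator on $\E$, then $T_t=q_t(T\otimes1)q_t^{-1}$ is strongly continuous in $t$.
\end{lemma}

\begin{proof}
For $f\in C_c(G/N)$, the vector
\[q_t(f\otimes w)(k)=\int_Lf_k(l)e^{it\beta(l)}\tau(l)w\,dl\]
is continuous in $t$, uniformly in $k\in K$. As $\|q_t(\xi\otimes w)\|\le\|\xi\|\|w\|$, the map $t\mapsto q_t(\xi\otimes w)$ is continuous for every $\xi\in\E$. The claim follows from $T_tq_t(\xi\otimes w)=q_t(T\xi\otimes w)$, the bound $\|T_t\|\le\|T\|$ and the surjectivity of each $q_t$.
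\end{proof}

\section{An irreducibility theorem}\label{irred}

\subsection{Tensoring with the adjoint representation}
Let $\g_j\subset\g_\C$ be the eigenspace of $\ad Z$ for the eigenvalue $j\in\R$. The subspaces $\g_{\ge j}=\bigoplus_{j'\ge j}\g_{j'}$ are $\Ad(P)$-stable. We equip $\g_\C$ with the Hermitian extension of $-B(\cdot,\theta\,\cdot)$, for which $\Ad(K)$ is unitary and $\ad Z$ is self-adjoint. Choose a basis $(X_r)$ of $\g$ with $X_r\in\g_{d_r}$. The $B$-dual basis $(X^r)$ satisfies $X^r\in\g_{-d_r}$.

Let $K$ act diagonally on $\g_\C\otimes\Hs$, viewed as a space of functions with values in $\g_\C\otimes W$. Its $K$-isotypic components are again finite-dimensional. On $K$-finite vectors, set
\[C_t=\sum_r\ad X_r\otimes\pi_t(X^r).\]
By \eqref{affine},
\begin{equation}\label{pencil}
C_t=C_0+it\,\Phi,\qquad\text{where}\quad\Phi=\sum_r\ad X_r\otimes\varphi_{X^r}.
\end{equation}
The tensor $\sum_rX_r\otimes X^r$ is invariant, so each $C_t$ commutes with $K$, and hence so does $\Phi$. Moreover $\sum_r\varphi_{X^r}(k)X_r=\Ad(k)Z$, so that
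\[(\Phi F)(k)=\Ad(k)\,(\ad Z)\,\Ad(k)^{-1}F(k).\]
In particular $\Phi$ is bounded and self-adjoint.

Let $V$ be a $K$-isotypic component of $\g_\C\otimes\Hs$, and let $V=\bigoplus_jV_j$ be its orthogonal decomposition into eigenspaces of $\Phi$. Then $V_{\ge j}=\bigoplus_{j'\ge j}V_{j'}$ consists of those $F\in V$ such that
\begin{equation}\label{flag}
F(g)\in\Ad(g)\g_{\ge j}\otimes W
\end{equation}
for all $g\in K$. By \eqref{equiv} and the $P$-stability of $\g_{\ge j}$, this relation then holds for all $g\in G$.

\begin{lemma}\label{triangular}
The operator $C_0$ preserves each $V_{\ge j}$.
\end{lemma}

\begin{proof}
Let $F\in V_{\ge j}$. By $K$-equivariance, it suffices to check that
\[(C_0F)(e)=-\sum_r(\ad X_r)\,\frac{d}{ds}\Big|_{s=0}F(\exp sX^r)\]
belongs to $\g_{\ge j}\otimes W$. If $d_r<0$, then $X^r\in\nk$ and the derivative vanishes by \eqref{equiv}. If $d_r\ge0$, use \eqref{flag} to write $F(\exp sX^r)=e^{s\ad X^r}u(s)$, with $u$ a smooth curve in $\g_{\ge j}\otimes W$. The derivative is $(\ad X^r)u(0)+u'(0)$. It lies in $\g_{\ge j-d_r}\otimes W$, which $\ad X_r$ maps into $\g_{\ge j}\otimes W$.
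\end{proof}

\subsection{Generic irreducibility}

\begin{lemma}[Mackey]\label{mackey}
A bounded operator $S$ on $\Hs$ which commutes with $\pi(G)$ and with multiplication by $C(G/P)$ is scalar.
\end{lemma}

\begin{proof}
Let $F\in\D$. Both $F$ and $SF$ are continuous, and $\|\varphi\,SF\|\le\|S\|\,\|\varphi F\|$ for all $\varphi\in C(G/P)$. Letting $\varphi$ concentrate at $eP$ gives $\|(SF)(e)\|\le\|S\|\,\|F(e)\|$.

Since $(\pi(l)F)(e)=\delta(l)^{1/2}\tau(l)F(e)$, the values $F(e)$ form a nonzero $\tau(L)$-stable subspace of $W$, which is therefore dense. By the same identity, $F(e)\mapsto(SF)(e)$ extends to a bounded operator commuting with $\tau(L)$. It is a scalar $\lambda$ by Schur's lemma. Replacing $F$ by $\pi(g^{-1})F$ gives $(SF)(g)=\lambda F(g)$ for all $g\in G$.
\end{proof}

\begin{proposition}\label{generic}
The representation $\pi_t$ is irreducible for all but countably many $t\in\R$.
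\end{proposition}

\begin{proof}
By \eqref{pencil} and Lemma \ref{triangular}, the matrix of $C_t$ on $V=\bigoplus_jV_j$ is block triangular, with diagonal blocks $D_j+itj$, where the $D_j$ do not depend on $t$. Outside a finite set of values of $t$, these blocks have pairwise disjoint spectra. There are countably many components $V$, so this holds for all of them when $t$ is outside a countable set. Fix such a $t$.

If $p$ is the characteristic polynomial of $C_t$ on $V_{\ge j}$, then $p(C_t)$ vanishes on $V_{\ge j}$ and is invertible on $V/V_{\ge j}$. Thus
\[V_{\ge j}=\ker p(C_t|_V).\]

Let $S$ be a bounded self-adjoint operator commuting with $\pi_t(G)$. Then $1\otimes S$ preserves each $V$ and commutes with $C_t$, so it preserves each $V_{\ge j}$. Being self-adjoint, it preserves each $V_j$. Hence
\[0=[1\otimes S,\Phi]=\sum_r\ad X_r\otimes[S,\varphi_{X^r}].\]
The operators $\ad X_r$ are linearly independent, so $S$ commutes with every $\varphi_X$. By the Stone--Weierstrass theorem it commutes with $C(G/P)$. Lemma \ref{mackey}, applied to $\tau_t$, shows that $S$ is scalar.
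\end{proof}

\subsection{Bounded self-intertwiners}

\begin{definition}
A multiplier $z$ of $C^*(L)$ is \emph{central} if $zb=bz$ for all $b\in C^*(L)$ or, equivalently, if $z(ab)=a\,z(b)$ for all $a,b\in C^*(L)$.
\end{definition}

Multipliers act on the right of $\E$, with $\scal{\xi}{\eta z}=\scal{\xi}{\eta}z$.

\begin{theorem}\label{main}
An adjointable operator $T$ on $\E$ commutes with $C^*(G)$ if and only if there is a central multiplier $z$ of $C^*(L)$ such that $T\eta=\eta z$ for all $\eta\in\E$. This multiplier is unique.
\end{theorem}

\begin{proof}
If $z$ is central, then $\eta\mapsto\eta z$ has adjoint $\eta\mapsto\eta z^*$. It commutes with every adjointable operator, and in particular with $C^*(G)$.

Conversely, assume that $T$ commutes with $C^*(G)$, and let $\tau$ be any irreducible unitary representation of $L$. Each $T_t$ commutes with $\pi_t$, so $T_t$ is scalar for a dense set of $t$ by Proposition \ref{generic}. By Lemma \ref{cont}, $T_0$ is also a scalar $\lambda(\tau)$, and $|\lambda(\tau)|\le\|T\|$. In terms of the inner product of $\E\otimes_\tau W$, this reads
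\begin{equation}\label{scalar}
\tau(\scal{\xi}{T\eta})=\lambda(\tau)\,\tau(\scal{\xi}{\eta})\qquad(\xi,\eta\in\E).
\end{equation}

The inner products span an ideal $I$ of $C^*(L)$. No irreducible $\tau$ vanishes on $I$, because $\E\otimes_\tau W\simeq\Hs\ne0$, so $I$ is dense. For $b=\sum_m\scal{\xi_m}{\eta_m}$ in $I$, put $z(b)=\sum_m\scal{\xi_m}{T\eta_m}$. By \eqref{scalar},
\[\tau(z(b))=\lambda(\tau)\tau(b)\qquad\text{for every irreducible }\tau.\]
Irreducible representations determine the norm, so $z(b)$ is well defined and $\|z(b)\|\le\|T\|\|b\|$. Thus $z$ extends to $C^*(L)$, and the displayed relation persists. In the same way, $T^*$ gives a map $z'$ with $\overline{\lambda(\tau)}$ in place of $\lambda(\tau)$.

Applying every $\tau$ shows that $z(a)^*b=a^*z'(b)$ and $z(ab)=a\,z(b)$, so $z$ is a central multiplier. Finally,
\[\scal{\xi}{T\eta}=z\scal{\xi}{\eta}=\scal{\xi}{\eta z}\]
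for all $\xi$ and $\eta$, whence $T\eta=\eta z$. Uniqueness follows from the density of $I$.
\end{proof}

\begin{remark}\label{gap}
The preprint version of \cite{Clare} works in the open picture $\E\simeq L^2(\bar N)\otimes C^*(L)$, where $\bar N=\theta(N)$. It infers from an $L^2$ estimate that the kernel of $T$ is a Radon measure, and then uses invariance under $\bar N$ and $A$. The estimate does not suffice for this inference. For $G=\mathrm{SL}_2(\R)$, the Hilbert transform on $L^2(\bar N)\simeq L^2(\R)$, tensored with the identity, is adjointable and commutes with $\bar NMA$, yet its kernel is a principal value and it is not a central multiplier. Invariance under more of $G$ is therefore needed. In the proof above it enters through $C_t$, which involves all of $\g$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BB} A.~Beilinson and J.~Bernstein, \emph{Localisation de $\g$-modules}, C. R. Acad. Sci. Paris S\'er. I \textbf{292} (1981), 15--18.

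\bibitem{BOO} T.~Branson, G.~\'Olafsson and B.~\O rsted, \emph{Spectrum generating operators and intertwining operators for representations induced from a maximal parabolic subgroup}, J. Funct. Anal. \textbf{135} (1996), 163--205.

\bibitem{Bruhat} F.~Bruhat, \emph{Sur les repr\'esentations induites des groupes de Lie}, Bull. Soc. Math. France \textbf{84} (1956), 97--205.

\bibitem{Clare} P.~Clare, \emph{Hilbert modules associated to parabolically induced representations}, arXiv:0912.4190; J. Operator Theory \textbf{69} (2013). Numbering and comments refer to the preprint.

\bibitem{CCH} P.~Clare, T.~Crisp and N.~Higson, \emph{Parabolic induction and restriction via $C^*$-algebras and Hilbert $C^*$-modules}, Compos. Math. \textbf{152} (2016), 1286--1318.

\bibitem{HC} Harish-Chandra, \emph{Representations of a semisimple Lie group on a Banach space. I}, Trans. Amer. Math. Soc. \textbf{75} (1953), 185--243.

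\bibitem{Knapp} A.~W.~Knapp, \emph{Lie groups beyond an introduction}, 2nd ed., Birkh\"auser, 2002.

\bibitem{KV} J.~A.~C.~Kolk and V.~S.~Varadarajan, \emph{On the transverse symbol of vectorial distributions and some applications to harmonic analysis}, Indag. Math. (N.S.) \textbf{7} (1996), 67--96.

\bibitem{Kostant} B.~Kostant, \emph{On the tensor product of a finite and an infinite dimensional representation}, J. Funct. Anal. \textbf{20} (1975), 257--285.

\bibitem{Lance} E.~C.~Lance, \emph{Hilbert $C^*$-modules}, Cambridge University Press, 1995.

\bibitem{Mackey} G.~W.~Mackey, \emph{Imprimitivity for representations of locally compact groups. I}, Proc. Nat. Acad. Sci. U.S.A. \textbf{35} (1949), 537--545.

\bibitem{Renard} D.~Renard, \emph{Generic irreducibility of parabolic induction for real reductive groups}, arXiv:2310.11202.

\bibitem{Rieffel} M.~A.~Rieffel, \emph{Induced representations of $C^*$-algebras}, Adv. Math. \textbf{13} (1974), 176--257.

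\bibitem{SV} B.~Speh and D.~A.~Vogan, Jr., \emph{Reducibility of generalized principal series representations}, Acta Math. \textbf{145} (1980), 227--299.

\bibitem{Wallach} N.~R.~Wallach, \emph{Real reductive groups I}, Academic Press, 1988.

\bibitem{Zuckerman} G.~Zuckerman, \emph{Tensor products of finite and infinite dimensional representations of semisimple Lie groups}, Ann. of Math. (2) \textbf{106} (1977), 295--308.

\end{thebibliography}
\end{document}
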